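\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,algorithmic}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On Sparse Representation in Fourier and Canonical Bases Beyond the Square-Root Bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to write a signal of length $N$ as a combination of $K_p$ Fourier atoms and $K_q$ spikes. The ProSparse algorithm of Dragotti and Lu lists all such representations in polynomial time when $K_pK_q<N/2$. Later worst-case results improve only the constant, although the representation can remain unique at far higher sparsity levels.

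We close this gap in exact arithmetic. For every $N$, a deterministic polynomial complexity algorithm recovers all $(K_p,K_q)$-sparse vectors whenever the dictionary is injective on them. For prime $N$ this covers $K_p+K_q\le N/2$. In that case, using a recent list decoder for Reed--Solomon codes, we also find all representations with $K_p+K_q\le(1-\varepsilon)N$ in polynomial time. For every $N$, we find all representations with $K_pK_q\le CN$ in time $N^{O(1+C)}$, and we show that the exponent must grow linearly with $C$. The first result extends to the Fourier basis of any finite abelian group.
\end{abstract}

\section{Introduction}

Let $y\in\C^N$ be a superposition of a few complex sinusoids and a few spikes. With $\omega=\exp(2\pi\mathrm{i}/N)$ and $F=F_N=(\omega^{mn})_{0\le n,m<N}$, we write
\begin{equation}\label{eq:model}
y=Dx=Fc+e,\qquad D=[F,I],\qquad x=(c,e).
\end{equation}
The columns of $D$ are called atoms. We say that $x$ is $(K_p,K_q)$-sparse if $\|c\|_0\le K_p$ and $\|e\|_0\le K_q$, where $\|\cdot\|_0$ counts nonzero entries, and we put $K=K_p+K_q$. Given $y$, we wish to find the sparse solutions of \eqref{eq:model}, and in particular to solve
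\[
(P_0):\qquad \min\|\widetilde x\|_0\quad\text{s.t.}\quad y=D\widetilde x .
\]

For general dictionaries $(P_0)$ is NP-hard~\cite{Natarajan}. For $D=[F,I]$, Donoho and Huo~\cite{DonohoHuo} proved that $x$ is its only solution when $K<\sqrt N$, and Elad and Bruckstein~\cite{EladBruckstein} proved that $\ell_1$ minimization finds $x$ when $K<(\sqrt2-0.5)\sqrt N$. Dragotti and Lu~\cite{DragottiLu} went further by running Prony's method on a window of $y$ free of spikes. Their algorithm, ProSparse, lists in polynomial time every solution with
\begin{equation}\label{eq:prosparse}
K_pK_q<N/2,
\end{equation}
and hence every solution with $K<\sqrt{2N}$.

The constant in \eqref{eq:prosparse} can be raised with techniques from sparse interpolation with outliers. Kaltofen and Yang~\cite{KY21} list-decode $K_p$ terms and $K_q$ errors from $\lfloor 4K_q/3+2\rfloor K_p$ values, which corresponds to a constant of about $3/4$. With randomly chosen evaluation points they reach about $1$~\cite{KY24}. For prime $N$, a constant of about $1$ also follows by running Prony's method along arithmetic progressions, as Kaltofen and Pernet do~\cite{KP14}, and applying Shakan's theorem on gaps in dilated sets~\cite{Shakan}. Much larger sparsity levels can be handled when the supports are random~\cite{CandesRomberg,LOD}. For arbitrary supports, however, we know of no polynomial complexity guarantee beyond $K_pK_q\le N$. This limitation is an instance of the square-root bottleneck.

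Uniqueness need not stop there. When $N$ is prime, Chebotar\"ev's theorem states that every square submatrix of $F$ is invertible. Equivalently, any $N$ atoms are linearly independent, which is Tao's uncertainty principle~\cite{Tao}. Sparse representations are then unique up to $K\le N/2$. For general $N$, Meshulam's inequality~\cite{Meshulam} gives uniqueness under the sharp condition
\begin{equation}\label{eq:sigma}
K<\sigma(N)/2,\qquad \sigma(N)=\min_{d\mid N}\,(d+N/d),
\end{equation}
and Delvaux and Van Barel~\cite{DVB1,DVB2} determined the exact trade-off between the two support sizes. These results give no efficient way of finding $x$.

The main contribution of this paper consists of three deterministic, worst-case guarantees.
\begin{enumerate}
\item For every $N$, if $D$ is injective on the $(K_p,K_q)$-sparse vectors, then all of them can be recovered in polynomial time (Proposition~\ref{prop:unique}). In particular, $(P_0)$ has polynomial complexity throughout the range \eqref{eq:sigma}.
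\item For prime $N$ and fixed $\varepsilon>0$, \emph{all} solutions with
\[
K\le(1-\varepsilon)N
\]
can be listed in polynomial time (Proposition~\ref{prop:capacity}). At $K=N$ their number can be exponential.
\item For every $N$, \emph{all} solutions with
\[
K_pK_q\le CN
\]
can be found, as a union of affine spaces, in time $N^{O(1+C)}$ (Proposition~\ref{prop:all}). Thus any constant may replace $1/2$ in \eqref{eq:prosparse}. No function tending to infinity can do so for all $N$.
\end{enumerate}

We build on several known ideas. Reduction modulo $\omega-1$ is the classical route to Chebotar\"ev's theorem~\cite{Tao,Frenkel}. Digit-by-digit lifting was used by Dixon~\cite{Dixon} for linear systems, and by Ryutin~\cite{Ryutin} for sparse integer vectors measured by a specially designed matrix. Our passage from complex to algebraic data adapts the method of Frank and Tardos~\cite{FrankTardos}. For composite $N$ we combine Meshulam's induction with Forney's generalized minimum distance decoding~\cite{Forney}. Treating corrupted samples as unknowns is due, for one or two errors per window, to Kaltofen and Yang~\cite{KY21}. The principal new step is an alternating lifting scheme that reads the digits of $c$ and of $e$ from opposite ends of one sequence of divided differences.

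Section~\ref{sec:prony} recalls the forms of Prony's method that we need. Section~\ref{sec:main} proves the three results, Section~\ref{sec:general} treats other pairs of bases, and Section~\ref{sec:conclusions} concludes. As in~\cite{DragottiLu}, the data are noiseless and arithmetic is exact. Complexity counts additions, subtractions, multiplications, divisions and comparisons of real numbers, with $\omega$ given. The entries of $x$ and $y$ are arbitrary complex numbers.

\section{Overview of Prony's Method}\label{sec:prony}

Suppose that $f_n=\sum_{m\in\Omega}c_m\omega^{mn}$ for $n\in\Z$, where $\Omega\subseteq\{0,\dots,N-1\}$ has $k\ge1$ elements and every $c_m$ is nonzero. From $2k$ consecutive samples, form
\begin{equation}\label{eq:Q}
Q(X)=\det\begin{bmatrix}
f_\ell&f_{\ell+1}&\cdots&f_{\ell+k}\\
\vdots&\vdots&&\vdots\\
f_{\ell+k-1}&f_{\ell+k}&\cdots&f_{\ell+2k-1}\\
1&X&\cdots&X^k
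\end{bmatrix}.
\end{equation}
The first $k$ rows are obtained from the vectors $(1,\omega^m,\dots,\omega^{mk})$, $m\in\Omega$, through the invertible matrix $(c_m\omega^{m(\ell+i)})_{0\le i<k,\,m\in\Omega}$. Hence $Q$ is a nonzero multiple of a Vandermonde determinant, and
\begin{equation}\label{eq:roots}
\Omega=\{m:Q(\omega^m)=0\}.
\end{equation}

The method has a counterpart over the field $\Fp$, with $p$ prime. For $u\in\Fp^p$ and $1\le a<p$, the \emph{first $a$ moments} of $u$ are $\sum_{n=0}^{p-1}n^ku_n$ for $0\le k<a$, where $0^0=1$. They all vanish exactly when $u$ lists the values of a polynomial of degree less than $p-a$. These vectors form a Reed--Solomon code of length $p$ and distance $a+1$. To find a sparse $u$ from its moments, we may therefore compute any vector with the same moments and decode it. We use two known decoders.
\begin{itemize}
\item[(D1)] Given a set $J$ and the first $a$ moments of a vector $u$ with $|J|+2|\supp u\setminus J|\le a$, one can find $u$ in time $p^{O(1)}$.
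\item[(D2)] For fixed $\gamma>0$, one can list in time $p^{O_\gamma(1)}$ all $u$ that have prescribed first $a$ moments and satisfy $\|u\|_0\le a-\gamma p$.
\end{itemize}
The first is classical: puncture the code at $J$ and decode up to half the distance~\cite{Roth}. The second is the case $n=q=p$, $k=p-a$ of the following theorem of Jeronimo~\cite{Jeronimo}, which extends work of Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ}. \emph{For fixed $\gamma>0$, all sufficiently large $n$, every prime $q\ge n$, and every Reed--Solomon code over $\mathbb F_q$ of length $n$ and dimension $1\le k\le(1-\gamma)n$, a deterministic algorithm lists all codewords within distance $n-k-\gamma n$ of a given word in time $q^{O_\gamma(1)}$.}

\begin{remark}
The papers \cite{Jeronimo,BCPZZ} are recent preprints. We use (D2) only in Proposition~\ref{prop:capacity} and its application in Example~\ref{ex:local}.
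\end{remark}

\section{Finding Sparse Representations in Fourier and Canonical Bases}\label{sec:main}

\subsection{Prime Lengths: a Polynomial Complexity Algorithm}

Let $N=p$ be an odd prime. (The subscript in $K_p$ is only a label.) At high sparsity levels there may be no long window free of spikes, so we separate the two components by divisibility instead. If the entries of $x$ lie in $\Q(\omega)$, they can be expanded in powers of $\lambda=\omega-1$ with digits in $\Fp$. Each vector of digits is sparse, and we will see that its moments can be computed from $y$ and the earlier digits.

We recall some standard facts. The element $\lambda$ generates the only prime ideal of $\Z[\omega]$ above $p$, and this ideal has norm $p$. Let $\nu$ be the corresponding valuation on $\Q(\omega)$, with $\nu(\lambda)=1$ and $\nu(0)=\infty$. For a vector, $\nu$ denotes the minimum over its entries. The ring $\cO=\{z:\nu(z)\ge0\}$ consists of the elements whose coordinates in the basis $1,\omega,\dots,\omega^{p-2}$ have denominators prime to $p$. Setting $\omega=1$ and reducing modulo $p$ defines a homomorphism $z\mapsto[z]$ from $\cO$ onto $\Fp$, with kernel $\lambda\cO$.

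For $0\le k<p$, consider the divided difference at the nodes $1,\omega,\dots,\omega^k$:
\[
\Delta_k(y)=\sum_{n=0}^{k}y_n\prod_{0\le l\le k,\ l\ne n}(\omega^n-\omega^l)^{-1}.
\]

\begin{lemma}\label{lem:split}
There are matrices $A,B\in\cO^{p\times p}$ such that, for all $c$ and $e$,
\begin{equation}\label{eq:split}
\Delta_k(Fc+e)=(Ac)_k+\lambda^{-k}(Be)_k .
\end{equation}
Moreover, $[A_{km}]=\binom mk$ and $[B_{kn}]=-\prod_{l=k+1}^{p-1}(n-l)$.
\end{lemma}
\begin{IEEEproof}
The coefficient $A_{km}$ of $c_m$ is the divided difference of $X^m$. It vanishes for $m<k$. Otherwise it is the sum of all monomials of degree $m-k$ in the $k+1$ nodes. There are $\binom mk$ such monomials, and each reduces to $1$.

Next, $B_{kn}=0$ for $n>k$, in agreement with the stated formula. For $n\le k$ we have $B_{kn}=\prod_{l\le k,\,l\ne n}\lambda/(\omega^n-\omega^l)$. Since $[(\omega^n-\omega^l)/\lambda]=n-l\ne0$, this element lies in $\cO$ and reduces to $\prod_{l\le k,\,l\neq n}(n-l)^{-1}$. Wilson's theorem gives $\prod_{0\le l<p,\,l\ne n}(n-l)=-1$, and the formula follows.
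\end{IEEEproof}

Row $k$ of $[A]$ is a polynomial of degree exactly $k$ in the column index, and row $k$ of $[B]$ is a polynomial of degree exactly $p-1-k$. By triangular changes of basis, the \emph{first} $a$ entries of $[A]u$ thus give the first $a$ moments of $u$, and the \emph{last} $b$ entries of $[B]u$ give its first $b$ moments.

The next lemma lets us use this structure for arbitrary complex signals.

\begin{lemma}\label{lem:round}
Given $y\in\C^p$, one can compute in polynomial time vectors $y^{(1)},\dots,y^{(R)}\in\Z[\omega]^p$, with $R\le p^2$, such that for every set $S$ of atoms,
\[
y\in\spn S\iff y^{(1)},\dots,y^{(R)}\in\spn S .
\]
Their entries are given in the form $\sum_jv_j\omega^j$, with integers $v_j$ of $p^{O(1)}$ bits.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:round}.
\end{IEEEproof}

Let $H$ be the largest of $1$ and the sums $\sum_j|v_j|$ over these entries, and put $V=\lceil p\log_2(p!\,H)\rceil=p^{O(1)}$. The lifting procedure is Algorithm~\ref{alg:lift}. In its updates, elements of $\Fp$ are read as integers in $\{0,\dots,p-1\}$. A run is abandoned if a reduction is undefined or a decoding step fails. We leave the choice of decoder open for the moment.

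\begin{algorithm}[t]
\caption{Alternating lifting}\label{alg:lift}
\begin{algorithmic}
\REQUIRE $y\in\C^p$ and integers $a,b\ge1$ with $a+b\le p$.
\STATE Compute $y^{(1)},\dots,y^{(R)}$ and $V$. Set $\Omega=T=\emptyset$.
\FOR{$r=1,\dots,R$}
\STATE Set $\hat c=\hat e=0$.
\FOR{$h=-V-a,\dots,V$}
\STATE (i) Compute $[\lambda^{-h}\Delta_k(y^{(r)}-F\hat c-\hat e)]$ for $0\le k<a$. Treat these as the first $a$ entries of $[A]u$ and decode $u$. Add $\lambda^hu$ to $\hat c$, and add $\supp u$ to $\Omega$.
\STATE (ii) Compute $[\lambda^{k-h-a}\Delta_k(y^{(r)}-F\hat c-\hat e)]$ for $p-b\le k<p$. Treat these as the last $b$ entries of $[B]u$ and decode $u$. Add $\lambda^{h+a}u$ to $\hat e$, and add $\supp u$ to $T$.
\ENDFOR
\ENDFOR
\STATE If $|\Omega|+|T|\le p$, return the solution of \eqref{eq:model} with $\supp c\subseteq\Omega$ and $\supp e\subseteq T$, if there is one.
\end{algorithmic}
\end{algorithm}

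\begin{lemma}\label{lem:lift}
Let $y=Dx$ with $x=(c,e)$ and $\|x\|_0\le p$. To each decoding step of Algorithm~\ref{alg:lift} one can assign a vector in $\Fp^p$, called its \emph{digit}, with the following properties.
\begin{enumerate}
\item The digit is supported in $\supp c$ in a step (i), and in $\supp e$ in a step (ii).
\item If all earlier steps returned their digits, the current step receives the moments of its digit.
\item If all steps return their digits, the algorithm returns $x$.
\end{enumerate}
On any input, the number of steps and the work outside the decoder are $p^{O(1)}$.
\end{lemma}
\begin{IEEEproof}
The atoms used by $x$ are independent by Chebotar\"ev's theorem. By Lemma~\ref{lem:round}, $y^{(r)}=Dx^{(r)}$ for a unique $x^{(r)}=(c^{(r)},e^{(r)})$ supported in $\supp x$. The supports of the $x^{(r)}$ cover $\supp x$, since otherwise $y$ would lie in the span of a proper subset of those atoms.

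Complete those atoms to a set of $p$ atoms. By Cramer's rule, a nonzero entry of $x^{(r)}$ is a ratio of two nonzero determinants in $\Z[\omega]$, all of whose Galois conjugates have modulus at most $p!H$. Such a determinant $z$ satisfies $1\le p^{\nu(z)}\le|\mathrm{Norm}(z)|\le(p!H)^{p-1}$. Every nonzero entry of $x^{(r)}$ therefore has valuation in $[-V,V]$.

Fix $r$, and let $c'=c^{(r)}-\hat c$ and $e'=e^{(r)}-\hat e$ be the current errors. We maintain the following invariant at the start of iteration $h$:
\begin{equation}\label{eq:inv}
\supp(c',e')\subseteq\supp x^{(r)},\qquad \nu(c')\ge h,\qquad \nu(e')\ge h+a .
\end{equation}
It holds for $h=-V-a$. Define the digit of step (i) as $u=[\lambda^{-h}c']$. By \eqref{eq:split},
\[
\lambda^{-h}\Delta_k(Fc'+e')=(A\lambda^{-h}c')_k+\lambda^{a-k}(B\lambda^{-h-a}e')_k .
\]
For $k<a$ the second term lies in $\lambda\cO$, so the reduction is $([A]u)_k$. After the update, $\nu(c')\ge h+1$.

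Define the digit of step (ii) as $u=[\lambda^{-h-a}e']$. With the updated $c'$,
\[
\lambda^{k-h-a}\Delta_k(Fc'+e')=\lambda^{k-a+1}(A\lambda^{-h-1}c')_k+(B\lambda^{-h-a}e')_k .
\]
For $k\ge p-b\ge a$ the first term lies in $\lambda\cO$, so the reduction is $([B]u)_k$. After the update, $\nu(e')\ge h+a+1$. Neither update changes an entry outside $\supp x^{(r)}$. Thus \eqref{eq:inv} holds for $h+1$, which proves 1) and 2).

After iteration $V$, both errors have valuation greater than $V$. Every nonzero entry of $x^{(r)}$ must then have been updated at least once. At the end, $\Omega=\supp c$ and $T=\supp e$, which proves 3).

There are $2R(2V+a+1)$ decoding steps. Whatever they return, $\hat c$ and $\hat e$ are sums of terms $\lambda^ju$ with $|j|\le V+p$ and $u\in\{0,\dots,p-1\}^p$. Since $p/\lambda\in\Z[\omega]$, all the elements of $\Q(\omega)$ that occur in the loops have coordinates of polynomial bit length.
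\end{IEEEproof}

We first take (D1) as the decoder, allowing for erasures.

\begin{proposition}\label{prop:prime}
Let $N=p$ be prime. Suppose that we are given integers $a,b\ge1$ with $a+b\le p$, index sets $J_1,J_2$, and $y=Fc+e$, where
\begin{equation}\label{eq:erasures}
|J_1|+2|\supp c\setminus J_1|\le a,\qquad |J_2|+2|\supp e\setminus J_2|\le b .
\end{equation}
Then $c$ and $e$ can be found in polynomial time.
\end{proposition}
\begin{IEEEproof}
We have $\|x\|_0\le a+b\le p$. Two solutions satisfying \eqref{eq:erasures} differ in at most $a+b$ entries, so they coincide. For $p=2$ we try all supports. For odd $p$ we run Algorithm~\ref{alg:lift} with (D1), taking $J=J_1$ in steps (i) and $J=J_2$ in steps (ii). By Lemma~\ref{lem:lift} and \eqref{eq:erasures}, each step in turn returns its digit, and the output is $x$.
\end{IEEEproof}

One consequence is that, for prime $N$, the samples in Prony's problem need not be consecutive. This makes the uniqueness theorem of Cand\`es, Romberg and Tao~\cite[Theorem~1.1]{CRT} efficient.

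\begin{corollary}
Let $N$ be an odd prime and $K\ge1$. Any $c$ with $\|c\|_0\le K$ can be recovered in polynomial time from \emph{any} $2K+2L$ entries of $Fc$, even if $L$ of them are corrupted.
\end{corollary}
\begin{IEEEproof}
Fill the missing entries with zeros and let $J_2$ be their positions. Apply Proposition~\ref{prop:prime} with $J_1=\emptyset$, $a=2K$ and $b=N-2K$.
\end{IEEEproof}

Beyond the uniqueness bound, calling a list decoder at every step would create exponentially many branches. We avoid this by treating the positions already found as erasures.

\begin{proposition}\label{prop:capacity}
Fix $0<\varepsilon<1$. For prime $N$ and arbitrary $y\in\C^N$, an algorithm of complexity $N^{O_\varepsilon(1)}$ finds \emph{all} $x$ such that $y=Dx$ and $\|x\|_0\le(1-\varepsilon)N$.
\end{proposition}
\begin{IEEEproof}
Write $N=p$ and $\gamma=\varepsilon/3$. We may assume $\gamma p\ge2$, since bounded $p$ can be handled by exhaustive search. For each pair with $K_p+K_q\le(1-\varepsilon)p$, put $a=K_p+\lceil\gamma p\rceil$ and $b=K_q+\lceil\gamma p\rceil$. Then $a+b\le p$.

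Let $x$ be a $(K_p,K_q)$-sparse solution, and consider the run of Algorithm~\ref{alg:lift} in which all steps return their digits. Take a step (i) with digit $u$, and let $t=|\supp u\setminus\Omega|$, with $\Omega$ taken before the update. Both $\Omega$ and $\supp u$ lie in $\supp c$, so $|\Omega|+t\le K_p$. If $t\le\gamma p$, then $|\Omega|+2t\le a$, and (D1) with $J=\Omega$ returns $u$. If $t>\gamma p$, call the step \emph{large}. In that case $u$ is on the list produced by (D2), because $\|u\|_0\le K_p\le a-\gamma p$. The same statements hold for steps (ii), with $T$, $K_q$ and $b$.

Each large step increases $|\Omega|+|T|$ by more than $\gamma p$, and these sets are never reset. The whole run thus has at most $1/\gamma$ large steps. We therefore try every set of at most $1/\gamma$ steps, branch over the list from (D2) at these steps, and use (D1) with $J=\Omega$ or $J=T$ at all others. This makes $p^{O_\gamma(1)}$ runs, one of which returns $x$ by Lemma~\ref{lem:lift}. Outputs with too many nonzero entries are discarded.
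\end{IEEEproof}

\begin{remark}
One cannot take $\varepsilon=0$. Any $N$ atoms form a basis, so a generic $y$ has $\binom{2N}{N}$ representations with $N$ nonzero entries.
\end{remark}

\begin{remark}
If $y\in\Q(\omega)^p$ is given in binary, we can clear denominators and take $R=1$ and $y^{(1)}=y$, without using Lemma~\ref{lem:round}. Then $V$ is polynomial in the input length, and Propositions~\ref{prop:prime} and~\ref{prop:capacity} hold with polynomial \emph{bit} complexity.
\end{remark}

\subsection{Arbitrary Lengths: Recovery Under the Uniqueness Condition}

We begin by describing when the representation is unique. Write $N=p_1\cdots p_r$, with primes repeated according to multiplicity, and let
\[
\cE_N=\Big\{\Big(\prod_is_i,\ \prod_i(p_i+1-s_i)\Big):s_i\in\{1,\dots,p_i\}\Big\}.
\]

\begin{definition}
A pair $(a,b)$ of nonnegative integers is \emph{admissible} for $N$ if no $(u,v)\in\cE_N$ has $u\le a$ and $v\le b$. For $t\ge1$, we set $\theta_N(t)=\min\{u:(u,v)\in\cE_N,\ v\le t\}$.
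\end{definition}

The set $\cE_N$ contains $(N,1)$ and is symmetric in its two coordinates. Hence $\theta_N(t)$ is well defined, and both $(\theta_N(t)-1,t)$ and $(t,\theta_N(t)-1)$ are admissible. The next lemma restates the uncertainty principle of~\cite{Meshulam,DVB1,DVB2}.

\begin{lemma}\label{lem:UP}
The kernel of $D$ contains a nonzero $(a,b)$-sparse vector if and only if $(a,b)$ is not admissible.
\end{lemma}
\begin{IEEEproof}
For completeness, a proof is given in Appendix~\ref{app:UP}.
\end{IEEEproof}

The differences of $(K_p,K_q)$-sparse vectors are exactly the $(2K_p,2K_q)$-sparse vectors. So $D$ is injective on the former if and only if $(2K_p,2K_q)$ is admissible.

We reduce to prime lengths through the Cooley--Tukey factorization. Let $N=PM$. Split $c$ into $P$ blocks $c_{[i]}=(c_{i+Pm})_{0\le m<M}$. Split $e$, and likewise $y$, into $M$ blocks $e_{[j]}=(e_{j+Mn})_{0\le n<P}$. Put $\Lambda_j=\diag(\omega^{ij})_{0\le i<P}$, and define two $P\times M$ matrices: $Z(c)$ has $i$th row $F_Mc_{[i]}$, and $E(e)$ has $j$th column $(F_P\Lambda_j)^{-1}e_{[j]}$. The identity $\omega^{(i+Pm)(j+Mn)}=\omega^{ij}\,\omega^{Min}\,\omega^{Pmj}$ gives
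\begin{equation}\label{eq:CT}
y=Fc+e\iff E(y)=Z(c)+E(e).
\end{equation}
We will also use the fact that, for $s,t\ge1$,
\begin{equation}\label{eq:product}
a\ge s\,\theta_M(t)\ \text{ and }\ b\ge t\,\theta_P(s)\quad\Longrightarrow\quad(a,b)\text{ is not admissible for }N .
\end{equation}
Indeed, take $(u,\theta_P(s))\in\cE_P$ with $u\le s$, and $(\theta_M(t),v)\in\cE_M$ with $v\le t$. Their coordinatewise product lies in $\cE_N$.

Every row and every column of \eqref{eq:CT} is a shorter instance of our problem, and we will decode columns and rows in turn. Some of them may be decoded wrongly, so we record how doubtful each answer is. For $\alpha\in[0,1]^n$ and a set $S\subseteq\{0,\dots,n-1\}$, define
\[
w_\alpha(S)=\sum_{i\notin S}\alpha_i+\sum_{i\in S}(2-\alpha_i),
\]
and write $w_\alpha(v)=w_\alpha(\supp v)$ for a vector $v$. The function $w_\alpha$ is nondecreasing in $S$, and $w_\alpha(S)<1$ forces $S=\emptyset$. Every index in $S\cup S'$ contributes at least $2$ to $w_\alpha(S)+w_\alpha(S')$, so
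\begin{equation}\label{eq:triangle}
2\|v-v'\|_0\le w_\alpha(v)+w_\alpha(v').
\end{equation}

\begin{proposition}\label{prop:unique}
Let $N\ge2$, and suppose that $D=[F,I]$ is injective on the $(K_p,K_q)$-sparse vectors. Then every such vector $x$ can be recovered from $y=Dx$ with complexity $O(N^\kappa)$, where $\kappa$ and the implied constant are absolute.
\end{proposition}
\begin{IEEEproof}
We solve a more general problem, denoted $\mathcal W_N(y;\alpha,a;\beta,b)$. Given $\alpha,\beta\in[0,1]^N$ and an admissible pair $(a,b)$, find $(c,e)$ such that
\begin{equation}\label{eq:W}
y=Fc+e,\qquad w_\alpha(c)<a+1,\qquad w_\beta(e)<b+1,
\end{equation}
or report that there is none. By \eqref{eq:triangle} and Lemma~\ref{lem:UP}, there is at most one solution. The proposition is the case $\alpha=\beta=0$, $a=2K_p$, $b=2K_q$.

Every candidate is checked against \eqref{eq:W}, and the operation counts below hold for all inputs. In proving correctness we may thus assume that a solution $(c,e)$ exists. If $a=0$ then $c=0$, and if $b=0$ then $e=0$. Assume from now on that $a,b\ge1$.

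\emph{Prime $N$.} Admissibility means $a+b\le N$. For $0\le\tau<1$, let $J_\tau=\{i:\alpha_i>\tau\}$. Then
\[
\int_0^1\big(|J_\tau|+2|\supp c\setminus J_\tau|\big)\,d\tau=w_\alpha(c)<a+1 .
\]
The integrand is an integer, so it is at most $a$ for some $\tau$. The same argument applies to $e$, $\beta$ and $b$. It suffices to run the algorithm of Proposition~\ref{prop:prime} on each of the at most $(N+1)^2$ pairs of threshold sets.

\emph{Composite $N$.} Let $P$ be the least prime factor of $N$ and $M=N/P$. Split $\alpha$ into blocks like $c$, and $\beta$ like $e$. An \emph{estimate of $c$ of level $s$} is a vector $\hat c$ together with $\xi\in[0,1]^P$ such that
\[
w_\xi(\{i:\hat c_{[i]}\ne c_{[i]}\})<s+1 .
\]
An estimate of $e$ of level $t$ is a vector $\hat e$ together with $\eta\in[0,1]^M$ such that
\begin{equation}\label{eq:level}
w_\eta(\{j:\hat e_{[j]}\ne e_{[j]}\})<t+1 .
\end{equation}
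An estimate of level $0$ is exact, and the other component then follows from \eqref{eq:model}. We start from $\hat c=0$ and $\xi=(1,\dots,1)$, an estimate of level $P$.

\emph{Column pass.} Suppose that we have an estimate of $c$ of level $s\ge1$, and put $\theta=\theta_P(s)$. By \eqref{eq:CT}, for each $j$,
\[
(y-F\hat c)_{[j]}=F_Pg_j+e_{[j]},
\]
where $g_j$ is $\Lambda_j$ times the $j$th column of $Z(c-\hat c)$. This vector vanishes at each $i$ with $\hat c_{[i]}=c_{[i]}$, so $w_\xi(g_j)<s+1$. We solve
\[
\mathcal W_P\big((y-F\hat c)_{[j]};\ \xi,s;\ \beta_{[j]},\theta-1\big).
\]
If it has a solution $(\hat g_j,\hat e_{[j]})$, we set $\eta_j=w_{\beta_{[j]}}(\hat e_{[j]})/\theta<1$. Otherwise we set $\hat e_{[j]}=0$ and $\eta_j=1$.

Let $W_j=w_{\beta_{[j]}}(e_{[j]})$. We claim that index $j$ contributes at most $W_j/\theta$ to the left side of \eqref{eq:level}. There are three cases.
\begin{itemize}
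\item There is no solution. Then $(g_j,e_{[j]})$ is not one, so $W_j\ge\theta$. The contribution is $1$.
\item There is a solution and $\hat e_{[j]}=e_{[j]}$. The contribution is $\eta_j=W_j/\theta$.
\item There is a solution and $\hat e_{[j]}\ne e_{[j]}$. Then $(g_j-\hat g_j,\,e_{[j]}-\hat e_{[j]})$ is a nonzero vector in the kernel of $[F_P,I]$. By \eqref{eq:triangle}, its first part has at most $s$ nonzero entries. By Lemma~\ref{lem:UP}, its second part has at least $\theta$. Now \eqref{eq:triangle} gives $2\theta\le W_j+\theta\eta_j$, so the contribution $2-\eta_j$ is at most $W_j/\theta$.
\end{itemize}
The total is at most $w_\beta(e)/\theta<(b+1)/\theta\le\lfloor b/\theta\rfloor+1$. We have obtained an estimate of $e$ of level $t=\lfloor b/\theta_P(s)\rfloor$.

\emph{Row pass.} Suppose that $t\ge1$. By \eqref{eq:CT}, the $i$th row of $E(y-\hat e)$ is $\rho_i=F_Mc_{[i]}+g_i'$, where $g_i'$ is the $i$th row of $E(e-\hat e)$. By \eqref{eq:level}, $w_\eta(g_i')<t+1$. We solve
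\[
\mathcal W_M\big(\rho_i;\ \alpha_{[i]},\theta_M(t)-1;\ \eta,t\big).
\]
If it has a solution, its first part becomes $\hat c_{[i]}$, and $\xi_i=w_{\alpha_{[i]}}(\hat c_{[i]})/\theta_M(t)$. Otherwise $\hat c_{[i]}=0$ and $\xi_i=1$. The same three cases, with the two parts exchanged, show that this is an estimate of $c$ of level $s'=\lfloor a/\theta_M(t)\rfloor$.

\emph{Termination.} By construction, $b\ge t\,\theta_P(s)$. If $s'\ge s$, then also $a\ge s\,\theta_M(t)$, and \eqref{eq:product} contradicts admissibility. So $s'<s$, and one of the two levels reaches $0$ within $P$ rounds.

\emph{Complexity.} The cost satisfies $\mathcal T(N)\le PM\,\mathcal T(P)+P^2\,\mathcal T(M)+C_0N^3$ for an absolute $C_0$. Choose $\kappa\ge4$ and $C_1\ge C_0$ such that $\mathcal T(p)\le C_1p^\kappa$ for all primes $p$. Since $2\le P\le M$, induction gives
\[
\mathcal T(N)\le C_1N^\kappa\big(M^{2-\kappa}+P^{2-\kappa}+N^{3-\kappa}\big)\le C_1N^\kappa .
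\]
\end{IEEEproof}

We now express this result in terms of the total sparsity.

\begin{corollary}\label{cor:P0}
If $y=Dx$ and $\|x\|_0<\sigma(N)/2$, then $x$ is the unique solution of $(P_0)$ and can be found in polynomial time. If $K\ge\sigma(N)/2$, then $D$ is not injective on the vectors with at most $K$ nonzero entries.
\end{corollary}
\begin{IEEEproof}
On $\cE_N$, the sum $u+v$ is affine in each $s_i$ separately. Its minimum is thus attained with all $s_i\in\{1,p_i\}$, and these choices give exactly the pairs $(d,N/d)$ with $d\mid N$. By Lemma~\ref{lem:UP}, the sparsest nonzero kernel vector has $\sigma(N)$ nonzero entries. This proves both statements about uniqueness. To find $x$, apply Proposition~\ref{prop:unique} to every pair with $K_p+K_q<\sigma(N)/2$.
\end{IEEEproof}

\subsection{Arbitrary Lengths: Finding All Representations}

When $N$ has a divisor close to $\sqrt N$, uniqueness does fail near $K=\sqrt N$, and the task is to describe all solutions. If $K_pK_q=O(N)$, some window of length $2K_p$ contains only a bounded number of spikes. We treat their amplitudes as unknowns in \eqref{eq:Q}. We never need to solve for them, because only the resulting patterns of zeros matter.

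We use the following result~\cite{Renegar,BPR}. \emph{Given $m\ge2$ real polynomials of degree at most $d\ge2$ in $n\ge1$ variables, the sign vectors that they take on $\R^n$ can be listed with $(md)^{O(n)}$ arithmetic operations and comparisons.} Applied to squared moduli, it lists the zero patterns of $N$ complex polynomials of degree at most $N$ in at most $L$ variables with complexity $N^{O(1+L)}$.

\begin{proposition}\label{prop:all}
Let $N\ge2$, $0\le K_p,K_q\le N$ and $y\in\C^N$. An algorithm of complexity $N^{O(1+K_pK_q/N)}$ lists pairs $(\Omega,T)$ with $|\Omega|\le K_p$ and $|T|\le K_q$ such that the set of \emph{all} $(K_p,K_q)$-sparse solutions of $y=Dx$ is the union of the affine spaces
\begin{equation}\label{eq:affine}
\{(c,e):y=Fc+e,\ \supp c\subseteq\Omega,\ \supp e\subseteq T\}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
List $(\emptyset,\supp y)$ if $\|y\|_0\le K_q$. This accounts for $c=0$. Put $L=\lfloor2K_pK_q/N\rfloor$. For every $1\le k\le K_p$, every $0\le\ell<N$, and every set $J$ of at most $L$ positions, proceed as follows.
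\begin{enumerate}
\item Let $z$ be an unknown vector supported in $J$. Let $Q_z$ be the determinant \eqref{eq:Q} formed from $f=y-z$, with indices taken modulo $N$. Each map $z\mapsto Q_z(\omega^m)$ is a polynomial of degree at most $k$. Compute its coefficients by interpolation on a grid of $(k+1)^{|J|}$ points.
\item List the sets $\Omega=\{m:Q_z(\omega^m)=0\}$ that occur as $z$ varies, and keep those of size $k$.
\item For each such $\Omega$, let $c(z)$ be the vector supported in $\Omega$ with $(Fc(z))_n=f_n$ for $\ell\le n<\ell+k$. This is an invertible Vandermonde system, so $c(z)$ is affine in $z$. List the supports $T$ taken by $y-Fc(z)$ as $z$ varies, and output $(\Omega,T)$ whenever $|T|\le K_q$.
\end{enumerate}
There are $N^{O(1+L)}$ choices of $(k,\ell,J)$, and each takes $N^{O(1+L)}$ operations. Every listed space is nonempty and consists of $(K_p,K_q)$-sparse solutions.

Conversely, let $(c,e)$ be such a solution with $k=\|c\|_0\ge1$. Each spike lies in at most $2k$ of the $N$ cyclic windows $\{\ell,\dots,\ell+2k-1\}$, so some window contains at most $L$ spikes. Let $J$ be their positions and let $z$ be the restriction of $e$ to $J$. Then $y-z$ agrees with $Fc$ on the window. By \eqref{eq:roots}, step 2) lists $\Omega=\supp c$. For this $\Omega$ we have $c(z)=c$, so step 3) lists $T=\supp e$.
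\end{IEEEproof}

\begin{corollary}\label{cor:finite}
For every $N\ge2$ and $y\in\C^N$, the solutions with $K_pK_q<N$ are finite in number and can be listed in polynomial time. They include all solutions with $K<2\sqrt N$.
\end{corollary}
\begin{IEEEproof}
Since $s(p+1-s)\ge p$ for $1\le s\le p$, we have $uv\ge N$ on $\cE_N$. So $(K_p,K_q)$ is admissible, and each space \eqref{eq:affine} is a single point by Lemma~\ref{lem:UP}. Apply Proposition~\ref{prop:all} to all such pairs. The last statement follows from $K_pK_q\le K^2/4$.
\end{IEEEproof}

\begin{remark}\label{rem:tight}
Both results are tight when $N$ is a square. At $K_p=K_q=\sqrt N$, the signal $y=0$ has infinitely many representations by Lemma~\ref{lem:UP}. For every integer $1\le r\le N^{1/4}$, Appendix~\ref{app:many} gives a pair with $K_pK_q<r^2N$ and a signal whose solution set is finite and has at least $N^{r^2/4}$ elements. The exponent in Proposition~\ref{prop:all} is therefore optimal up to a constant factor.
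\end{remark}

\begin{example}[Beyond the ProSparse bound]
For the prime $N=1009$, the bound of~\cite{EladBruckstein} covers $K\le29$ and ProSparse covers $K\le44$, while Corollary~\ref{cor:P0} covers $K\le504$. For $N=2018$, ProSparse covers $K\le63$ and Corollary~\ref{cor:P0} covers $K\le505$. For $N=1024$, ProSparse lists all solutions with $K\le45$. Corollary~\ref{cor:finite} does so for $K\le63$, and at $K=64$ the list can be infinite.
\end{example}

\section{Generalizations: Other Pairs of Bases}\label{sec:general}

The proof of Proposition~\ref{prop:unique} makes no use of consecutive samples. It only needs a factorization into transforms of prime length, which every finite abelian group provides.

\begin{proposition}\label{prop:groups}
Let $G$ be an abelian group of order $N\ge2$, given as a product of cyclic groups, and let the columns of $F_G$ be its characters. Lemma~\ref{lem:UP}, Proposition~\ref{prop:unique} and Corollary~\ref{cor:P0} hold for $D=[F_G,I]$.
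\end{proposition}
\begin{IEEEproof}
For a prime $P\mid N$, choose a subgroup $G_0$ of order $P$, coset representatives $g_j$, and characters $\chi_i$ of $G$ that extend the $P$ characters of $G_0$. Every character of $G$ is uniquely of the form $\chi_i\psi$, with $\psi$ a character of $G/G_0$. For $h\in G_0$,
\[
(\chi_i\psi)(g_j+h)=\chi_i(g_j)\,\chi_i(h)\,\psi(g_j).
\]
Thus \eqref{eq:CT} holds with $F_{G/G_0}$ in place of $F_M$ and with $\Lambda_j=\diag(\chi_i(g_j))_i$. The inductions use no other property of the transform, and the construction in Appendix~\ref{app:UP} is written for general $G$.
\end{IEEEproof}

\begin{example}[Hadamard and canonical bases]
Let $G=(\Z/2\Z)^{2d-1}$, so that $F_G$ is a Hadamard matrix and $\sigma(N)=3\cdot2^{d-1}$. Then $(P_0)$ can be solved in polynomial time for $K<3\sqrt{N/8}\approx1.06\sqrt N$. For this dictionary, $\ell_1$ minimization can fail already below $\sqrt N$~\cite{FeuerNemirovski}.
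\end{example}

\begin{example}[Fourier and local bases]\label{ex:local}
Let $N$ be prime and $D=[F,\Phi]$, where $\Phi$ is invertible and has at most $L$ nonzero entries per column, in any positions. A combination of $K_q$ columns of $\Phi$ consists of at most $LK_q$ spikes. Proposition~\ref{prop:capacity}, followed by multiplication of the spike part by $\Phi^{-1}$, therefore finds all representations with $K_p+LK_q\le(1-\varepsilon)N$. The corresponding condition in~\cite{DragottiLu}, for columns supported on intervals of length $L$, is $(2K_p+L-1)K_q<N$.
\end{example}

\section{Conclusions}\label{sec:conclusions}

For the union of Fourier and canonical bases, every sparsity level that guarantees uniqueness also permits recovery in polynomial time. All representations can be found in polynomial time up to $K\le(1-\varepsilon)N$ for prime lengths, and up to $K_pK_q\le CN$, for any fixed $C$, for all lengths. These are statements about exact computation. The algorithms are much slower than ProSparse, and we claim no robustness to noise. We leave open whether all representations with $K\le(1-\varepsilon)\sigma(N)$ can be listed in polynomial time for every $N$.

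\appendices

\section{From Complex to Cyclotomic Signals}\label{app:round}

We prove Lemma~\ref{lem:round}. Let $d=p^2$, and call $g\in\Z^d$ \emph{short} if $\|g\|_1\le p!$. Following Frank and Tardos~\cite{FrankTardos}, we first write any $\zeta\in\R^d$ as a real combination of at most $d$ integer vectors of polynomial bit length, each orthogonal to all short vectors that are orthogonal to $\zeta$.

We use \cite[Proposition~1.39]{LLL}. \emph{Given $\widetilde\zeta\in\Q^d$ and a rational $0<\delta<1$, one can find in polynomial time $v\in\Z^d$ and an integer $1\le q\le2^{d(d+1)/4}\delta^{-d}$ with $\|v-q\widetilde\zeta\|_\infty\le\delta$.}

Put $\delta=1/(4\,p!)$ and $q_0=2^{d^2}\delta^{-d}$. If $\zeta\ne0$, rescale it so that $\|\zeta\|_\infty=1$. Polynomially many bisection steps give a dyadic vector $\widetilde\zeta$ with $\|\widetilde\zeta-\zeta\|_\infty\le\delta/q_0$. The cited algorithm then gives $v$ and $q\le q_0$ with
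\[
\|v-q\zeta\|_\infty\le2\delta=1/(2\,p!).
\]
In particular, $v$ has polynomial bit length. If $g$ is short and $g\cdot\zeta=0$, then the integer $g\cdot v$ has modulus at most $1/2$, so it is zero. Also, $v_i=q\zeta_i$ whenever $\zeta_i\in\{0,\pm1\}$. Hence $\zeta-v/q$ has smaller support than $\zeta$ and is still orthogonal to every such $g$. Repeating on $\zeta-v/q$ until we reach zero gives the required vectors $v^{(1)},\dots,v^{(R)}$, with $R\le d$.

Apply this to $\zeta_{n,j}=\operatorname{Re}(\omega^{-j}y_n)$, where $0\le n<p$ and $j$ is taken modulo $p$. Define $\Gamma(v)_n=\sum_jv_{n,j}\omega^j$ and $y^{(r)}=\Gamma(v^{(r)})$. Since $p$ is odd,
\[
\Gamma(\zeta)_n=\frac12\sum_j\big(y_n+\omega^{2j}\overline{y_n}\big)=\frac p2\,y_n .
\]
So $y$ is a linear combination of the $y^{(r)}$, which proves one implication.

Conversely, let $y\in\spn S$. We may assume that $S$ consists of $s<p$ independent atoms, forming a matrix $D_S$. A vector $z$ lies in $\spn S$ exactly when all minors of order $s+1$ of $[D_S,z]$ vanish. Each minor is a sum of at most $p!$ terms $\pm\omega^iz_n$. It therefore has the form $\phi(z)=\sum_{n,i}g_{n,i}\omega^iz_n$ with $g$ short. From $\phi(y)=0$ we get, for every $j$,
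\[
\sum_{n,i}g_{n,i}\,\zeta_{n,j-i}=\operatorname{Re}\big(\omega^{-j}\phi(y)\big)=0 .
\]
These are short relations, so they also hold for $v^{(r)}$. Hence
\[
\phi(y^{(r)})=\sum_j\omega^j\sum_{n,i}g_{n,i}\,v^{(r)}_{n,j-i}=0,
\]
and $y^{(r)}\in\spn S$.

\section{Sparse Vectors in the Kernel}\label{app:UP}

We prove Lemma~\ref{lem:UP}. Suppose first that $(c,e)$ is a nonzero $(a,b)$-sparse kernel vector, so that both $c$ and $e$ are nonzero. If $N$ is prime, then $a,b\ge1$, and $a+b\ge N+1$ by Chebotar\"ev's theorem. The choice $s_1=\min\{a,N\}$ shows that $(a,b)$ is not admissible.

If $N=PM$ is composite, with $P$ prime, we follow Meshulam's induction~\cite{Meshulam}. By \eqref{eq:CT}, $Z(c)=-E(e)\ne0$. Let this matrix have $s$ nonzero rows and $t$ nonzero columns. A nonzero row $F_Mc_{[i]}$ has at most $t$ nonzero entries, so $\|c_{[i]}\|_0\ge\theta_M(t)$ by induction. Likewise, each nonzero column gives $\|e_{[j]}\|_0\ge\theta_P(s)$. Thus $a\ge s\,\theta_M(t)$ and $b\ge t\,\theta_P(s)$, and \eqref{eq:product} applies.

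For the converse, let $(u,v)\in\cE_N$, and let $G$ be an abelian group of order $N$, such as $\Z/N\Z$. It suffices to construct a nonzero function on $G$ that is a combination of at most $u$ characters and is nonzero at no more than $v$ points.

Write $t_i=p_i+1-s_i$. Suppose that two indices, say $1$ and $2$, belong to the same prime $p$ and have $1<s_1,s_2<p$. If $s_1+s_2\le p+1$, replace $(s_1,s_2)$ by $(s_1+s_2-1,1)$. This lowers both $s_1s_2$ and $t_1t_2$ by $(s_1-1)(s_2-1)$. Otherwise $t_1+t_2\le p+1$, and we make the same replacement on $(t_1,t_2)$. We may thus assume that each prime has at most one index with $1<s_i<p_i$.

The group $G$ is the product of its Sylow subgroups, and both support sizes multiply under tensor products of functions. We are reduced to the case
\[
|G|=p^r,\qquad (u,v)=\big(sp^k,\ (p+1-s)p^{r-1-k}\big),\qquad 1\le s\le p,\quad 0\le k<r .
\]
Choose subgroups $G_1\subset G_2$ of orders $p^{r-1-k}$ and $p^{r-k}$. By linear algebra, some nonzero combination of $s$ characters of $G_2/G_1$ vanishes at $s-1$ points. Lift it to $G_2$ and extend it by zero to $G$. It is nonzero at no more than $(p+1-s)|G_1|=v$ points. A character of $G_2$ extended by zero is the average of its $p^k$ extensions to $G$, so the function uses at most $sp^k=u$ characters.

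\section{Constructing Signals With Many Sparse Representations}\label{app:many}

Let $N=n^2$ and $1\le r<n$. Put $K_p=r(n-r)$ and $K_q=rn$, so that $K_pK_q<r^2N$. We use \eqref{eq:CT} with $P=M=n$. The space
\[
\mathcal V=\{y:E(y)_{ij}=0\text{ whenever }i\ge r\text{ and }j\ge r\}
\]
has dimension $n^2-(n-r)^2=K_p+K_q=K$. Since $\mathcal V$ is not a finite union of proper subspaces, we can choose $y\in\mathcal V$ outside the span of every set of $K-1$ atoms. Any $(K_p,K_q)$-sparse representation of $y$ then uses exactly $K$ atoms, and these are independent. So there are finitely many such representations.

For each $i<r$, choose any set $\Omega_i$ of $n-r$ positions in the block $c_{[i]}$. The rows $r,\dots,n-1$ and the columns $\Omega_i$ of $F_n$ form a Vandermonde matrix with rescaled columns, which is invertible. Hence there is a $c_{[i]}$ supported in $\Omega_i$ such that $F_nc_{[i]}$ agrees with row $i$ of $E(y)$ at all $j\ge r$. Set $c_{[i]}=0$ for $i\ge r$. Then $E(y)-Z(c)$ vanishes outside its first $r$ columns, so it equals $E(e)$ for some $e$ with at most $rn$ nonzero entries.

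This is a $(K_p,K_q)$-sparse representation of $y$. It must use all $K$ permitted atoms, so different choices of the sets $\Omega_i$ give different representations. For $r\le N^{1/4}$, their number is at least
\[
\binom nr^{r}\ge(n/r)^{r^2}\ge N^{r^2/4},
\]
as claimed in Remark~\ref{rem:tight}.

\end{document}
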